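\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\newtheorem{disc}[thm]{Discussion}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bi}{\mathbf{i}}
\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Aus}{Aus}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}
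\renewcommand{\phi}{\varphi}

\begin{document}
\title{Tensor powers and criteria for flatness over singular rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a regular local ring of dimension $d>0$, a finitely generated module is flat once its $d$-th tensor power is torsion-free. We show that this criterion has no extension to singular rings whose exponent is a function of dimension, embedding dimension and multiplicity. For every $n$ we construct a three-dimensional complete local domain with an isolated singularity, generated by at most $962$ elements over a regular subring, and a non-free module whose first $n$ tensor powers are torsion-free. We obtain such modules also over normal threefold singularities of multiplicity $22$ and over irreducible curve singularities in three-space. Each example gives a finite non-flat morphism of integral schemes whose first $n$ fibre powers have no vertical components.
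\end{abstract}

\maketitle

\section{Introduction}
Torsion is easier to see than a failure of flatness, and so one would like to detect the second by means of the first. Epstein and Yao \cite[Theorem 2.3]{EY} showed that a module $M$ over a reduced Noetherian ring is flat exactly when $L\otimes M$ is torsion-free for each torsion-free module $L$, and that it is enough to let $L$ run over the prime ideals. Over a regular ring, $M$ can serve as its own test module:

\begin{thm}[{Auslander \cite[Theorem 3.2]{Au}, Lichtenbaum \cite{Li}}]\label{thm:Aus}
Let $R$ be a regular local ring of dimension $d>0$ and $M$ a finitely generated $R$-module. If $M^{\otimes n}$ is torsion-free for some $n\ge d$, then $M$ is free.
\end{thm}

Vasconcelos \cite{Va97} proposed an extension to algebras of finite type. After work of Galligo and Kwieci\'nski \cite{GK}, this was established over smooth bases by Adamus, Bierstone and Milman \cite{ABM} and by Avramov and Iyengar \cite{AI}.

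Much less is known over singular rings. For a Noetherian local domain $R$, define the \emph{Auslander exponent} $\Aus(R)$ to be the least positive integer $b$ such that $M^{\otimes n}$ has nonzero torsion for every finitely generated non-free $M$ and every $n\ge b$. If there is no such integer, put $\Aus(R)=\infty$. Vasconcelos \cite[Section 8]{Va10} asked whether some exponent depending only on $R$ detects freeness and, for Cohen--Macaulay $R$, whether one can be given in terms of dimension and multiplicity. The first question was raised again by Celikbas, Iyengar, Piepmeyer and Wiegand \cite{CIPW}, and it is stated as a conjecture in \cite[Conjecture 2.1]{AM}. The dimension alone does not suffice: Huneke and Wiegand \cite[Proposition 4.7]{HW} found a non-free module with torsion-free tensor square over each one-dimensional local domain having a non-free canonical module. Adamus and Seyedinejad \cite{AS} recover the exponent $\dim R$ over locally irreducible complex bases, but only after tensoring with a desingularization.

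In this paper we prove that the usual numerical invariants of a singularity, even taken together, do not bound its Auslander exponent.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic zero and let $n\ge 2$. For each of the following conditions there are a complete local domain $R$ satisfying it, with residue field $k$ and an isolated singularity, and a finitely generated non-free $R$-module $M$, such that $M^{\otimes j}$ is torsion-free for all $1\le j\le n$.
\begin{enumerate}[label=(\alph*)]
\item $R$ has dimension $3$, multiplicity $50$ and embedding dimension at most $484$, and it is generated by at most $962$ elements as a module over a power series subring $k[\![z_1,z_2,z_3]\!]$.
\item $R$ is normal, of dimension $3$ and multiplicity $22$.
\item $R$ has dimension $1$ and embedding dimension $3$.
\end{enumerate}
In each case $\Aus(R)>n$.
\end{thm}

Adjoining power series variables carries (a) and (b) to every dimension $d\ge 3$, with a singularity that is no longer isolated. For comparison, in dimension one the multiplicity does bound the exponent (Proposition~\ref{pr:wedge}). The rings and modules are explicit, and we have not tried to optimize the constants.

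We stress that the ring in Theorem~\ref{thm:main} varies with $n$, and that the rings in (a) and (b) are not Cohen--Macaulay. So we do not settle Vasconcelos's two questions as he posed them. The theorem shows that a positive answer to the first cannot be uniform in the invariants above. It also shows that in the second, Cohen--Macaulayness can neither be dropped nor be traded for normality, and multiplicity cannot be traded for embedding dimension.

The paper is arranged as follows.

Section~\ref{sec:torsion} recalls why high tensor powers of a non-free module have torsion, and introduces the modules that we use. Each is defined by a single linear relation with coefficients in a field containing $R$.

Section~\ref{sec:poly} studies the relation whose coefficients are the monomials $u^aw^b$ in a rectangle. There is no torsion in large bidegrees, by a vanishing theorem on $\PP^1\times\PP^1$. There is also none when the allowed polynomials in $u$ are sparse and the degree in $w$ is not too high. Theorem~\ref{thm:criterion} combines these facts into a criterion for rings that decompose into pieces of just these two kinds.

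In Section~\ref{sec:normal} we apply the criterion to cyclic covers of the threefold ordinary double point, which gives part (b). In Section~\ref{sec:bounded} we pass to subrings of finite colength that need only a bounded number of generators, which gives part (a).

Section~\ref{sec:curves} treats curves, where a run of gaps at the top of the value semigroup produces torsion-free powers. This gives part (c).

The last section draws consequences for finite morphisms and for associated primes.

\section{Torsion in tensor powers}\label{sec:torsion}

We start with the familiar source of torsion, namely alternating tensors. The idea goes back to Auslander \cite{Au}; see also \cite{CIPW} and \cite[Section 8]{Va10}.

\begin{prop}\label{pr:wedge}
Let $(R,\m)$ be a Noetherian local domain and $M$ a finitely generated non-free $R$-module. Then $M^{\otimes n}$ has nonzero torsion for all $n\gg0$. If $\dim R=1$, then $\Aus(R)$ is at most the multiplicity of $R$.
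\end{prop}

\begin{proof}
Take a nonzero relation on a minimal generating set of $M$, and let $s$ be the minimal number of generators of the ideal of its coefficients. After a change of generators, the relation involves only $m_1,\dots,m_s$. The element $\sum_\sigma \operatorname{sgn}(\sigma)\,m_{\sigma(1)}\otimes\cdots\otimes m_{\sigma(s)}$ vanishes over the fraction field, and it is nonzero in $(M/\m M)^{\otimes s}$. Both properties survive tensoring with further copies of $m_1$. Hence $M^{\otimes n}$ has torsion for $n\ge s$. In a one-dimensional local domain, the number of generators of any ideal is at most the multiplicity.
\end{proof}

From now on $k$ is a field of characteristic zero. Tensor products of $k$-vector spaces are taken over $k$, and tensor powers of an $R$-module are taken over $R$.

\begin{defn}\label{def:M}
Let $F$ be a field containing $k$, let $V$ be a finite-dimensional $k$-vector space, and let $0\ne c\in V\otimes F$. Put $E:=(V\otimes F)/Fc$ and
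\[
\Sigma_n(c):=\ker\bigl(V^{\otimes n}\otimes F\longrightarrow E\otimes_F\cdots\otimes_FE\bigr),\qquad \Sigma_0(c):=0 .
\]
For a $k$-subalgebra $R\subseteq F$, put
\[
K(R,c):=Fc\cap(V\otimes R),\qquad M(R,c):=(V\otimes R)/K(R,c).
\]
\end{defn}

For $\xi\in V\otimes F$ and $z\in V^{\otimes(n-1)}\otimes F$, write $\iota_l(\xi,z)\in V^{\otimes n}\otimes F$ for the result of inserting $\xi$ into $z$ at position $l$. Then $\Sigma_n(c)$ is spanned by the tensors $\iota_l(c,z)$. Its formation commutes with extension of the field $F$. If a linear form on $V\otimes F$ kills $c$, then contracting with it in any position maps $\Sigma_n(c)$ into $\Sigma_{n-1}(c)$.

\begin{lemma}\label{lem:basic}
Let $K=K(R,c)$ and $M=M(R,c)$.
\begin{enumerate}
\item Suppose each element of $\Sigma_n(c)\cap(V^{\otimes n}\otimes R)$ is a sum of tensors $\iota_l(\xi,z)$ with $\xi\in K$ and $z\in V^{\otimes(n-1)}$. Then $M^{\otimes n}$ is torsion-free.
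\item If $\m$ is a maximal ideal of $R$ and $0\neq K\subseteq V\otimes\m$, then $M_\m$ is not free.
\end{enumerate}
\end{lemma}

\begin{proof}
By right exactness, $M^{\otimes n}$ is the quotient of $V^{\otimes n}\otimes R$ by the span of the tensors in (1). So the hypothesis of (1) says that $M^{\otimes n}$ embeds in the $F$-vector space $E\otimes_F\cdots\otimes_FE$. In (2), a basis of $V$ is a minimal generating set of $M_\m$, and it satisfies a nonzero relation.
\end{proof}

\section{Tensors with polynomial coefficients}\label{sec:poly}

For $m\ge1$, let $W_m$ be the vector space with basis $e_0,\dots,e_m$, and for an indeterminate $s$ put
\[
v_m(s):=e_0+se_1+\cdots+s^me_m\in W_m\otimes k[s].
\]
The forms $\phi_i:=e_{i+1}^*-se_i^*$, for $0\le i<m$, are a basis of the space of linear forms over $k(s)$ that kill $v_m(s)$.

Let $u,w$ be independent indeterminates, and let $P(\alpha,\beta)\subseteq k[u,w]$ be the space of polynomials of degree at most $\alpha$ in $u$ and at most $\beta$ in $w$. The relation that interests us depends on two positive integers $\nu,\lambda$:
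\[
c_{\nu,\lambda}:=v_\nu(u)\otimes v_\lambda(w)\in V\otimes k[u,w],\qquad V:=W_\nu\otimes W_\lambda .
\]
Large bidegrees are handled by a standard argument in the style of Castelnuovo and Mumford.

\begin{lemma}\label{lem:large}
Let $c=c_{\nu,\lambda}$, and suppose $\alpha\ge3\nu-1$ and $\beta\ge2\lambda-1$. Then for every $n\geq 1$, each element of $\Sigma_n(c)\cap(V^{\otimes n}\otimes P(\alpha,\beta))$ is a sum of tensors $\iota_l(pc,z)$ with $p\in P(\alpha-\nu,\beta-\lambda)$ and $z\in V^{\otimes(n-1)}$.
\end{lemma}

\begin{proof}
On $\PP^1\times\PP^1$ we have $P(\alpha,\beta)=H^0(\cO(\alpha,\beta))$. The coefficients of $c$ generate $\cO(\nu,\lambda)$, so $c$ defines a subbundle $\cO(-\nu,-\lambda)\to V\otimes\cO$. Let $\cE$ be the quotient bundle. Take the $n$-th tensor power of this two-term complex and twist by $\cO(\alpha,\beta)$. We get an exact sequence
\[
\cdots\to\cC_3\to\cC_2\to\cC_1\to\cC_0\to\cE^{\otimes n}(\alpha,\beta)\to0,
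\]
in which $\cC_j$ is a direct sum of copies of $\cO(\alpha-j\nu,\beta-j\lambda)$, possibly zero. Let $\cZ_j\subseteq\cC_j$ be the image of $\cC_{j+1}$. Since $\cE$ is locally free, the intersection in the statement is $H^0(\cZ_0)$. We must show that $H^0(\cC_1)\to H^0(\cZ_0)$ is onto, and for this it suffices that $H^1(\cZ_1)=0$.

By the K\"unneth formula, $H^1(\cC_2)=0$, because $\alpha-2\nu$ and $\beta-2\lambda$ are both at least $-1$. Hence $H^1(\cZ_1)$ embeds in $H^2(\cZ_2)$. The latter is a quotient of $H^2(\cC_3)$, as $H^2$ is right exact on a surface. Finally $H^2(\cC_3)=0$, because $\alpha-3\nu\ge-1$.
\end{proof}

At the other extreme, the space of allowed coefficients may be too small to support any element of $\Sigma_n$.

\begin{defn}
Let $\Lambda$ be a field containing $k$, let $V'$ be a finite-dimensional $k$-vector space, let $0\ne c'\in V'\otimes\Lambda$, and let $\kappa\ge0$. A $k$-subspace $U\subseteq\Lambda$ is \emph{$\kappa$-thin for $c'$} if $\Sigma_j(c')\cap(V'^{\otimes j}\otimes U)=0$ for all $j\le\kappa$.
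\end{defn}

The next lemma is the reason that unbounded exponents occur. It turns information about $\kappa$ tensor powers of $c'$ into information about a number of tensor powers of $c'\otimes v_\lambda(w)$ that grows with $\lambda$. We write $U[w]_{\le\beta}$ for the space of polynomials in $w$ of degree at most $\beta$ with coefficients in $U$.

\begin{lemma}\label{lem:small}
Let $U\subseteq\Lambda$ be $\kappa$-thin for $c'\in V'\otimes\Lambda$, and let $w$ be an indeterminate over $\Lambda$. Put $V=V'\otimes W_\lambda$ and $c=c'\otimes v_\lambda(w)$. If $\beta+n<(\kappa+1)(\lambda+1)$, then
\[
\Sigma_n(c)\cap\bigl(V^{\otimes n}\otimes U[w]_{\le\beta}\bigr)=0 .
\]
\end{lemma}

\begin{proof}
Suppose the intersection contains a nonzero element. Consider the forms $\ell\otimes\phi_i$, where $\ell$ is a $k$-linear form on $V'$ and $\phi_i=e_{i+1}^*-we_i^*$ with $0\le i<\lambda$. They kill $c$. Contraction with one of them keeps the coefficients in $U[w]$ and raises the degree in $w$ by at most one. Perform such contractions, in any positions, for as long as it is possible to keep the result nonzero. We arrive at a nonzero element
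\[
z\in\Sigma_j(c)\cap\bigl(V^{\otimes j}\otimes U[w]_{\le\beta+n-j}\bigr)
\]
that is killed by every further contraction. Here $j\ge1$, since $\Sigma_0(c)=0$.

Thus, in each of the $j$ positions, the coefficient of $e_{i+1}$ in $z$ is $w$ times the coefficient of $e_i$. After reordering the factors, this says that
\[
z=z'\otimes v_\lambda(w)^{\otimes j},\qquad 0\ne z'\in V'^{\otimes j}\otimes U[w],
\]
where $z'$ is the coefficient of $e_0^{\otimes j}$. The coefficient of $e_\lambda^{\otimes j}$ is $w^{j\lambda}z'$, so $j\lambda\le\beta+n-j$. The hypothesis now gives $j\le\kappa$.

The map $1\otimes e_0^*\colon V\to V'$ sends $c$ to $c'$, and its $j$-th tensor power sends $z$ to $z'$. Hence $z'\in\Sigma_j(c')\otimes_\Lambda\Lambda(w)$. Expanding $z'$ in powers of $w$, we find that each coefficient lies in $\Sigma_j(c')\cap(V'^{\otimes j}\otimes U)=0$. This contradicts $z'\ne0$.
\end{proof}

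\begin{lemma}\label{lem:runs}
Let $1\le\kappa\le\nu$. Let $\Gamma$ be a finite union of intervals of nonnegative integers. Suppose that each interval has at most $\nu-\kappa+1$ elements, and that at least $\kappa$ integers are missing between one interval and the next. Then the span $U$ of $\{u^a\mid a\in\Gamma\}$ is $\kappa$-thin for $v_\nu(u)$. In particular, $k$ is $\kappa$-thin for $v_\nu(u)$.
\end{lemma}

\begin{proof}
Every subspace is $0$-thin. So Lemma~\ref{lem:small}, applied with $V'=U=\Lambda=k$ and $c'=1$, gives
\begin{equation}\label{eq:short}
\Sigma_j(v_\nu(u))\cap\bigl(W_\nu^{\otimes j}\otimes k[u]_{\le\alpha}\bigr)=0\qquad\text{if }\alpha+j\le\nu .
\end{equation}
Let $j\le\kappa$ and $z\in\Sigma_j(v_\nu(u))\cap(W_\nu^{\otimes j}\otimes U)$. Write $z=\sum_Iz_I$, where $z_I$ collects the terms whose exponent lies in the interval $I$. The space $\Sigma_j(v_\nu(u))$ is the common kernel of the forms $\phi_{i_1}\otimes\cdots\otimes\phi_{i_j}$. If $I=[a,a']$, such a form sends $z_I$ to a polynomial with exponents in $[a,a'+\kappa]$. These enlarged intervals are pairwise disjoint, so each $z_I$ lies in $\Sigma_j(v_\nu(u))$. But $u^{-a}z_I$ has degree at most $\nu-\kappa$, so it is zero by \eqref{eq:short}.
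\end{proof}

We only need the case $\kappa=4$, and for it we use the following terms. Given $\nu$ and $\lambda$, call a subspace $H\subseteq k[u,w]$
\begin{itemize}
\item \emph{large} if $H=P(\alpha,\beta)$ with $\alpha\ge3\nu-1$ and $\beta\ge2\lambda-1$;
\item \emph{small} if $H\subseteq U[w]_{\le4\lambda}$ for some $U\subseteq k[u]$ that is $4$-thin for $v_\nu(u)$.
\end{itemize}

\begin{thm}\label{thm:criterion}
Let $F$ be a field containing $k(u,w)$, and let $R=\bigoplus_{t\ge0}R_t\subseteq F$ be a finitely generated graded $k$-algebra with $R_0=k$. Suppose that
\[
R=\bigoplus_{\mu\in\cB}\mu H_\mu ,
\]
where $\cB\subseteq F$ is linearly independent over $k(u,w)$, each $\mu H_\mu$ lies in a single degree, each $H_\mu$ is large or small, and at least one $H_\mu$ is large. Let $\widehat R$ be the completion of $R$ at $R_+$. Then $\widehat R$ is a domain, the module $M(R,c_{\nu,\lambda})\otimes_R\widehat R$ is not free, and its $j$-th tensor power is torsion-free for $1\le j\le\lambda$.
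\end{thm}

\begin{proof}
Write $c=c_{\nu,\lambda}$, $K=K(R,c)$ and $M=M(R,c)$. Let $1\le j\le\lambda$, and let $z=\sum_\mu\mu z_\mu$ be an element of $\Sigma_j(c)$ with $z_\mu\in V^{\otimes j}\otimes H_\mu$. The space $\Sigma_j(c)$ is defined over $k(u,w)$, and $\cB$ is independent over that field. So every $z_\mu$ lies in $\Sigma_j(c)$.

If $H_\mu$ is small, then $z_\mu=0$ by Lemma~\ref{lem:small}, since $4\lambda+j<5(\lambda+1)$. If $H_\mu=P(\alpha,\beta)$ is large, then $\mu pc\in K$ for all $p\in P(\alpha-\nu,\beta-\lambda)$, and Lemma~\ref{lem:large} writes $\mu z_\mu$ as a sum of tensors $\iota_l(\mu pc,z')$ with $z'\in V^{\otimes(j-1)}$. By Lemma~\ref{lem:basic}(1), $M^{\otimes j}$ is torsion-free.

The case $j=1$ shows that $K$ is nonzero and that its elements involve only the large summands. A large summand has dimension greater than one, so it has positive degree. Thus $K\subseteq V\otimes R_+$, and $M$ is not free at $R_+$ by Lemma~\ref{lem:basic}(2).

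The ring $\widehat R=\prod_tR_t$ is a domain because $R$ is. Completion preserves non-freeness. It also preserves an embedding of $M^{\otimes j}$ into a free module, and such an embedding exists because $M^{\otimes j}$ is finitely generated and torsion-free.
\end{proof}

\section{Normal rings of fixed multiplicity}\label{sec:normal}

Let $T=k[x_0,x_1]$ and $Y=k[y_0,y_1]$ have their standard gradings, and put $w=y_1/y_0$. Recall that the Segre product
\[
Q:=\bigoplus_{t\ge0}T_t\otimes Y_t=k[x_0y_0,\,x_0y_1,\,x_1y_0,\,x_1y_1]
\]
is the threefold ordinary double point. It has multiplicity $2$, and it is free of rank $2$ over the polynomial ring $k[x_0y_0,\,x_1y_1,\,x_0y_1+x_1y_0]$. Our rings are obtained by replacing $T$ with a cyclic cover of fixed degree that has many branch points.

\begin{disc}\label{dis:A}
Fix integers $r,q\ge2$. Let $f_0=x_0^q-x_1^q$ and $f_1=x_0^q+x_1^q$, so that $f_0f_1$ is squarefree. Adjoin to $k(x_0,x_1)$ an element $u$ with $u^r=f_1/f_0$. By Eisenstein's criterion this is a field extension of degree $r$. Put
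\[
A:=T\oplus\bigoplus_{l=1}^{r-1}Tf_0u^l .
\]
This is a ring, since $f_0u^r=f_1$, and we grade it by $\deg u=0$. Let
\[
R=R(r,q):=\bigoplus_{t\ge0}A_t\otimes Y_t\ \subseteq\ F:=k(x_0,x_1,u,y_0,y_1).
\]

We need a second description of $A$. Consider its subring
\[
B:=\bigoplus_{i\ge0}f_0^i\,k[u]_{\le ir}=k[f_0,f_1]\oplus\bigoplus_{l=1}^{r-1}k[f_0,f_1]\,f_0u^l .
\]
Let $\cD\subseteq T$ be a set of forms that maps to a basis of $T/(f_0,f_1)$. Its members have degree at most $2q-2$, and it is a basis of $T$ over $k[f_0,f_1]$. Comparing the displayed formulas for $A$ and $B$, we see that $\cD$ is a basis of $A$ over $B$. As $f_0$ is transcendental over $k(u)$, the elements $bf_0^i$ with $b\in\cD$ and $i\ge0$ are linearly independent over $k(u)$. They stay independent over $k(u,y_0,y_1)$. Since $Y_t=y_0^tk[w]_{\le t}$, we obtain
\begin{equation}\label{eq:dec}
R=\bigoplus_{b\in\cD,\ i\ge0}\ bf_0^iy_0^t\cdot P(ir,t),\qquad\text{where } t=\deg b+iq,
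\end{equation}
and the multipliers $bf_0^iy_0^t$ are linearly independent over $k(u,w)$.
\end{disc}

\begin{prop}\label{pr:normal}
The ring $R=R(r,q)$ is a three-dimensional normal domain, finite of rank $r$ over $Q$. It is regular away from $R_+$, and its multiplicity at $R_+$ is $2r$.
\end{prop}

\begin{proof}
We have $A_{f_0}=T_{f_0}[u]/(f_0u^r-f_1)$. The derivative of this equation with respect to $u$ vanishes only where $u=0$. At such a point $f_1=0$ and $f_0\ne0$, and the other two derivatives are those of $-f_1$. They do not both vanish, because $f_1$ is squarefree and the point is not the origin. So $A_{f_0}$ is regular, and by symmetry so is $A_{f_1}$. The ring $A$ is free over $T$, hence Cohen--Macaulay, so it is normal by Serre's criterion.

Give $y_0,y_1$ degree $-1$. Then $R$ is the degree zero part of the normal domain $A[y_0,y_1]$, so $R$ is normal. As a $Q$-module, $R$ is generated by $1$ and the spaces $f_0u^lY_q$, and it has rank $r$. In particular the four elements $x_ay_b$ generate an $R_+$-primary ideal. Inverting one of them gives a polynomial ring in one variable over a copy of $A_{x_a}$, and this is regular.

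An element of $R_t$ satisfies a monic equation over $Q$ whose $j$-th coefficient lies in $Q_{jt}$. For $t\geq 1$ we have $Q_{jt}\subseteq Q_+^j$. So $Q_+R$ is a reduction of $R_+$, and the multiplicity of $R$ is $r$ times that of $Q$.
\end{proof}

\begin{thm}\label{thm:normal}
Let $\lambda\ge1$. The completion of $R(11,2\lambda)$ is a three-dimensional normal domain of multiplicity $22$ with an isolated singularity. It has a finitely generated non-free module whose first $\lambda$ tensor powers are torsion-free.
\end{thm}

\begin{proof}
The first assertion follows from Proposition~\ref{pr:normal}, since algebras of finite type over a field are excellent. For the second, take $\nu=4$, $r=11$ and $q=2\lambda$, and look at the summands in \eqref{eq:dec}. If $i\ge1$, then $ir\ge11=3\nu-1$ and $t\ge2\lambda$, so $P(ir,t)$ is large. If $i=0$, then $t\le2q-2<4\lambda$, and $P(0,t)=k[w]_{\le t}$ is small by Lemma~\ref{lem:runs}. Now apply Theorem~\ref{thm:criterion}.
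\end{proof}

\section{Rings with a bounded number of generators}\label{sec:bounded}

The embedding dimension of $R(r,q)$ grows with $q$, because all of $f_0u^lY_q$ is needed to generate it. We will keep only a fixed number of elements involving each $u^l$. Their multiples fill up $Y_t$ gradually, which could create summands that are neither large nor small. To prevent this, we divide the exponents $l$ into two thin sets, and attach the two sets to ideals of $T$ that do not meet until the filling is complete.

Fix $h\ge1$ and set
\[
r=25,\qquad\nu=8,\qquad\lambda=3h,\qquad q=2\lambda=6h,\qquad R=R(25,6h).
\]
Consider the sets of integers
\[
\Gamma_1=[0,4]\cup[9,12]\cup[17,20]\cup\{25\},\qquad
\Gamma_2=\{0\}\cup[5,8]\cup[13,16]\cup[21,25].
\]
Their union is $[0,25]$ and their intersection is $\{0,25\}$. For $\epsilon=1,2$, the span $U_\epsilon$ of $\{u^l\mid l\in\Gamma_\epsilon\}$ is $4$-thin for $v_8(u)$, by Lemma~\ref{lem:runs}. Define ideals $\fa_1,\fa_2\subseteq T$ and $\fb\subseteq Y$ by
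\[
\fa_1=(x_0^{3h},x_1^{3h}),\qquad\fa_2=\bigl((x_0^h+x_1^h)^3,(x_0^h-x_1^h)^3\bigr),\qquad\fb=(y_0^h,y_1^h)^9 .
\]

\begin{lemma}\label{lem:ideals}
These ideals have the following properties.
\begin{enumerate}
\item $(\fa_1)_s=(\fa_2)_s=T_s$ for $s\ge6h-1$.
\item $(\fa_1)_s\cap(\fa_2)_s=0$ for $s<4h$.
\item $\fb_t=Y_t$ for $t\ge10h-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Each $\fa_\epsilon$ is generated by a regular sequence of two forms of degree $3h$.

(2): The four generators of $\fa_1$ and $\fa_2$ form a basis of the span $G$ of the monomials $x_0^{ah}x_1^{(3-a)h}$, $0\le a\le3$. If $s-3h<h$, the products of these monomials with the monomials of degree $s-3h$ are all distinct. So the multiplication map $G\otimes T_{s-3h}\to T_s$ is injective.

(3): If $a+b\ge10h-1$, then $\lfloor a/h\rfloor+\lfloor b/h\rfloor\ge(a+b-2h+2)/h>8$.
\end{proof}

Let $R'\subseteq R$ be the graded $Q$-submodule with
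\begin{equation}\label{eq:Rprime}
R'_t:=(T_t\otimes Y_t)\ \oplus\ \bigoplus_{\epsilon=1,2}\ \ \bigoplus_{l\in\Gamma_\epsilon\setminus\{0,25\}}f_0u^l(\fa_\epsilon)_{t-q}\otimes\fb_t .
\end{equation}

\begin{prop}\label{pr:bounded}
The module $R'$ is a subring of finite colength in $R$. It is generated over $Q$ by $481$ elements, it is regular away from $R'_+$, and its multiplicity at $R'_+$ is $50$.
\end{prop}

\begin{proof}
As a $Q$-module, $R'$ is generated by $1$ and the elements $f_0u^l\,g\,g'$ of degree $9h$. Here $l\in\Gamma_\epsilon\setminus\{0,25\}$, the form $g$ is one of the two generators of $\fa_\epsilon$, and $g'$ is one of the ten monomial generators of $\fb$. There are $24\cdot2\cdot10=480$ such elements.

By Lemma~\ref{lem:ideals}(1) and (3), $R'_t=R_t$ for $t\ge12h-1$. So $R'$ has finite colength. It is a ring, because a product of two of the listed generators has degree $18h$. The rings $R$ and $R'$ agree away from $R'_+$, which gives the regularity. The multiplicity is computed as in Proposition~\ref{pr:normal}.
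\end{proof}

\begin{thm}\label{thm:bounded}
The completion of $R'$ is a three-dimensional domain with an isolated singularity, of multiplicity $50$ and embedding dimension at most $484$. It is generated by at most $962$ elements over a power series subring in three variables. It has a finitely generated non-free module whose first $3h$ tensor powers are torsion-free.
\end{thm}

\begin{proof}
The numerical statements follow from Proposition~\ref{pr:bounded}, since $Q$ is generated by four elements as an algebra and by two elements as a module over a polynomial subring. For the rest we verify the hypotheses of Theorem~\ref{thm:criterion}.

For $s<q$, the elements of degree $s$ in the set $\cD$ of Discussion~\ref{dis:A} can be any basis of $T_s$. Choose this basis so that it contains a basis of $(\fa_1)_s$ and a basis of $(\fa_2)_s$, as one can for any two subspaces of a vector space.

If $t<q$ or $t\ge2q-1$, then $R'_t=R_t$, and we use the decomposition \eqref{eq:dec}. As in the proof of Theorem~\ref{thm:normal}, the summands with $i=0$ are small. Those with $i\ge1$ are large, since $25\ge3\nu-1$.

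Now let $q\le t\le2q-2$. Write $\cD_s$ for the set of elements of $\cD$ of degree $s$. Since $f_1=f_0u^{25}$, we have
\[
T_t=\bigoplus_{b\in\cD_t}kb\ \oplus\bigoplus_{b\in\cD_{t-q}}bf_0\,(k+ku^{25}).
\]
Substituting in \eqref{eq:Rprime} and using the choice of $\cD$, we get
\[
R'_t=\bigoplus_{b\in\cD_t}by_0^t\cdot k[w]_{\le t}\ \oplus\bigoplus_{b\in\cD_{t-q}}bf_0y_0^t\cdot H_b,
\]
where
\[
H_b=(k+ku^{25})[w]_{\le t}+\sum_{\epsilon\,:\,b\in\fa_\epsilon}U_\epsilon\cdot y_0^{-t}\fb_t .
\]
The multipliers are the same as in \eqref{eq:dec}, and $t<4\lambda$. So the spaces $k[w]_{\le t}$ are small. If $b$ lies in at most one of $\fa_1$ and $\fa_2$, then $H_b\subseteq U_\epsilon[w]_{\le t}$ for some $\epsilon$, so $H_b$ is small. If $b$ lies in both, then $\deg b\ge4h$ by Lemma~\ref{lem:ideals}(2). In that case $t\ge10h$, and $\fb_t=Y_t$ by Lemma~\ref{lem:ideals}(3). Since $U_1+U_2=k[u]_{\le25}$, we conclude that $H_b=P(25,t)$, which is large.

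Hence Theorem~\ref{thm:criterion} applies to $R'$.
\end{proof}

\section{Space curves}\label{sec:curves}

In this section $O=k[\![t]\!]$, and $\ord$ denotes the $t$-adic valuation. The next result goes beyond the tensor squares of Huneke and Wiegand \cite[Proposition 4.7]{HW} for branches whose value semigroup has a long final run of gaps.

\begin{thm}\label{thm:gaps}
Let $1\le n<\gamma$, and let $R$ be a $k$-subalgebra of $O$ containing $t^\gamma O$. Suppose that no element of $R$ has order in $[\gamma-n,\gamma-1]$. Then $M:=M(R,v_{\gamma-1}(t))$ is not free, and $M^{\otimes j}$ is torsion-free for $1\le j\le n$.
\end{thm}

\begin{proof}
Put $F=k(\!(t)\!)$, $V=W_{\gamma-1}$, $c=v_{\gamma-1}(t)$ and $K=K(R,c)$. The elements $c,e_1,\dots,e_{\gamma-1}$ form an $O$-basis of $V\otimes O$. So for every $a\geq 0$,
\begin{equation}\label{eq:summand}
\Sigma_j(c)\cap(V^{\otimes j}\otimes t^aO)=\sum_{l=1}^j\iota_l\bigl(c,\ V^{\otimes(j-1)}\otimes t^aO\bigr).
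\end{equation}

\noindent\textbf{Claim:} If $1\le j\le n$ and $z\in\Sigma_j(c)\cap(V^{\otimes j}\otimes R)$, then all coefficients of $z$ lie in $t^\gamma O$.

\begin{proof}[Proof of the Claim]
For $\bi=(i_1,\dots,i_j)$, let $z_\bi\in R$ be the coefficient of $e_{i_1}\otimes\cdots\otimes e_{i_j}$ in $z$, and let $|\bi|=i_1+\cdots+i_j$. Put $z_\bi=0$ if some entry of $\bi$ equals $\gamma$, and put $e_\gamma^*=0$. For $0\le i<\gamma$, the form $e_{i+1}^*-te_i^*$ sends $c$ into $t^\gamma O$. Apply a product of $j$ such forms to $z$. By \eqref{eq:summand} with $a=0$, we obtain
\begin{equation}\label{eq:box}
\sum_{J\subseteq\{1,\dots,j\}}(-t)^{j-|J|}\,z_{\bi+1_J}\in t^\gamma O\qquad\text{for all }\bi\in[0,\gamma-1]^j,
\end{equation}
where $1_J$ is the indicator vector of $J$.

Suppose some coefficient has order less than $\gamma$. Among the indices $\bi$ with $\ord z_\bi<\gamma$, keep those that minimize $\ord z_\bi-|\bi|$, and among these choose one that maximizes $|\bi|$. Let $a=\ord z_\bi$. The hypothesis on $R$ gives $a<\gamma-n$. So the term of \eqref{eq:box} with $J=\emptyset$ has order $a+j<\gamma$. For $J\ne\emptyset$, either $\ord z_{\bi+1_J}\ge\gamma$, or $\ord z_{\bi+1_J}>a+|J|$ by the choice of $\bi$. In both cases the term indexed by $J$ has order greater than $a+j$. Thus the sum has order $a+j<\gamma$, which contradicts \eqref{eq:box}.
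\end{proof}

Clearly $t^\gamma Oc\subseteq K$. So the Claim and \eqref{eq:summand} with $a=\gamma$ verify the hypothesis of Lemma~\ref{lem:basic}(1). For $j=1$ they give $K=t^\gamma Oc$, and therefore $M$ is not free by Lemma~\ref{lem:basic}(2).
\end{proof}

\begin{example}
Let $e\ge2$ and $R=k+t^eO$, a ring of multiplicity $e$. Theorem~\ref{thm:gaps} applies with $\gamma=e$ and $n=e-1$. Together with Proposition~\ref{pr:wedge}, it gives $\Aus(R)=e$. So the multiplicity bound for curves is attained in every multiplicity.
\end{example}

These rings have large embedding dimension, but three generators already allow arbitrarily long runs of gaps.

\begin{thm}\label{thm:space}
Let $n\ge2$, let $m=\binom{n+1}{2}$, and let
\[
R=k[\![t^m,\ t^m(1+t),\ t^m(1+t)^n]\!]\subseteq O .
\]
Then $R$ has embedding dimension $3$, and it has a finitely generated non-free module whose first $n$ tensor powers are torsion-free.
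\end{thm}

\begin{proof}
Any $D$ distinct powers $(1+t)^{a_1},\dots,(1+t)^{a_D}$ map to a basis of $O/t^DO$. Indeed, the determinant of the matrix $\bigl(\binom{a_i}{l}\bigr)$, with $1\le i\le D$ and $0\le l<D$, is a nonzero rational multiple of a Vandermonde determinant. So the orders of the nonzero elements in their span are exactly $0,1,\dots,D-1$.

The monomials of degree $j$ in the three generators are $t^{jm}(1+t)^{a+bn}$ with $a+b\le j$. For $j\le n-1$, the $\binom{j+2}{2}$ exponents $a+bn$ are distinct. Hence the nonzero forms of degree $j$ take exactly the orders in
\[
I_j:=\Bigl[jm,\ jm+\tbinom{j+2}{2}-1\Bigr]\subseteq[jm,\ (j+1)m-1].
\]
The case $j=1$ shows that the embedding dimension is $3$.

Put $\gamma=(n-1)m$. Then $I_{n-1}=[\gamma,\gamma+m-1]$, so the forms of degree $n-1$ generate $t^\gamma O$ over $k[\![t^m]\!]$. Thus $t^\gamma O\subseteq R$. If an element of $R$ has order less than $\gamma$, that order is the order of its lowest nonzero form, so it lies in $I_j$ for some $j\le n-2$. It is therefore at most
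\[
(n-2)m+\tbinom n2-1=\gamma-n-1 .
\]
Now apply Theorem~\ref{thm:gaps}.
\end{proof}

Theorems~\ref{thm:bounded}, \ref{thm:normal} and \ref{thm:space} prove parts (a), (b) and (c) of Theorem~\ref{thm:main}.

\section{Finite morphisms and associated primes}\label{sec:cons}

The criteria of \cite{ABM,AI} say that non-flatness of a morphism to a smooth base of dimension $d$ produces a \emph{vertical component} in the $d$-fold fibre power. This means an associated point that does not lie over a generic point of the base. Our examples carry over to this setting, even for finite morphisms with integral source.

\begin{cor}\label{cor:finite}
Let $n$ and $R$ be as in any part of Theorem~\ref{thm:main}. There is a module-finite extension domain $S$ of $R$, not flat over $R$, such that $S^{\otimes j}$ is torsion-free over $R$ for $1\le j\le n$. That is, the first $n$ fibre powers of $\Spec S\to\Spec R$ have no vertical components.
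\end{cor}

\begin{proof}
Let $M$ be the module in the theorem, and let $\rho\ge1$ be its rank. The fraction field of $R$ has a discrete valuation with value group $\mathbb Z$. Multiply an element of value $1$ by a suitable $(\rho+1)$-th power to get $g\in R$ of value congruent to $1$ modulo $\rho+1$. Then $Z^{\rho+1}-g$ is irreducible over the fraction field. Let $\theta$ be a root, so that $R[\theta]=R\oplus G$, where $G$ is free on $\theta,\dots,\theta^\rho$.

Since $M$ is torsion-free of rank $\rho$, we may assume that $aG\subseteq M\subseteq G$ for some nonzero $a\in R$. Then $S:=R\oplus aM$ is a subring of the domain $R[\theta]$, because
\[
aM\cdot aM\subseteq a^2R\oplus a^2G\subseteq S .
\]
As an $R$-module, $S\cong R\oplus M$. So $S$ is not flat, and $S^{\otimes j}$ is a direct sum of modules $M^{\otimes i}$ with $0\le i\le j$.
\end{proof}

Epstein and Yao \cite[Theorem 2.3]{EY} also characterize flatness over a reduced ring by the condition $\Ass(L\otimes M)\subseteq\Ass L$ for all $L$. When $L$ runs through the tensor powers of $M$, a new associated prime can take arbitrarily long to appear. This happens even over one fixed regular ring.

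\begin{cor}
Let $(S,\m)=k[\![z_1,z_2,z_3]\!]$. For every $n\ge2$ there are a finitely generated $S$-module $M$ and a prime $\p$ of height two such that $\Ass_SM^{\otimes j}=\{\p\}$ for $1\le j\le n$, while $\Ass_SM^{\otimes j}=\{\p,\m\}$ for all $j\gg0$.
\end{cor}

\begin{proof}
Write the ring of Theorem~\ref{thm:space} as $S/\p$, and let $M$ be the module given there. Its tensor powers over $S$ and over $S/\p$ agree, and they all have positive rank over $S/\p$. The first assertion follows from Theorem~\ref{thm:space} and the second from Proposition~\ref{pr:wedge}.
\end{proof}

\begin{rmk*}
Our threefold construction needs the $u$-degree of the summands in \eqref{eq:dec} to jump from $0$ to $r$, and it needs the jump to occur when the $w$-degree is already about $2\lambda$. This is why the branch degree $q$, and with it the ring, grows with the exponent. It is also why $R(r,q)$ is not Cohen--Macaulay for the values of $r$ that we use: it needs $1+(r-1)(q+1)$ generators over $Q$, which exceeds its multiplicity. The subring $R'$ has depth one. We do not know whether a single local domain can have infinite Auslander exponent, nor whether dimension and multiplicity bound the exponent of a Cohen--Macaulay domain.
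\end{rmk*}

\end{document}
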